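\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catt}{\ensuremath{\mathsf{CaTT}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\eh}{H}
\DeclareMathOperator{\EH}{EH}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\point}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\app}[1]{\llbracket #1\rrbracket}

\begin{document}

\begin{frontmatter}

\title{{\Large\bf Higher Eckmann-Hilton,\\ One Dimension at a Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamin, Markakis, Offord, Sarti and Vicary proved that, in a weak globular
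$\omega$-category, the $n$ ways of composing two $n$-cells with fully degenerate
boundary are commutative and agree up to padding by coherences. We give a short
constructive proof of their theorem. Once padding above dimension $i$ is
disregarded, composition in direction $i$ makes the $n$-cells into an ordinary
category, and the pads form a subgroupoid with no non-trivial automorphisms. It
follows that parallel cells which differ by padding are equivalent, and the
classical Eckmann-Hilton calculation then applies in every dimension and direction.
The proof needs no naturality, suspension or duality, and it does not depend on
how the pads are chosen.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Motivation}

\noindent
Weak globular $\omega$-categories, in the sense of Batanin and
Leinster~\cite{batanin,leinster} or of Grothendieck and
Maltsiniotis~\cite{maltsiniotis}, replace each axiom of a strict
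$\omega$-category by a cell witnessing it. An argument which takes one line in
the strict setting can therefore be hard to reproduce. The Eckmann-Hilton
argument~\cite{eh} is a natural test case. In a strict $\omega$-category it shows
that all composites of two $n$-cells with degenerate boundary are equal. Its weak
version for $2$-cells is described by Cheng and Gurski~\cite{cg}, and Cheng and
Corner~\cite{cc} study higher-order versions in a semi-strict setting.

The fully weak statement, for all dimensions and all directions of composition,
is due to Benjamin, Markakis, Offord, Sarti and Vicary~\cite{beyond}. Their proof
builds two families of base cases from generalised unitors, repaddings and
pseudofunctoriality cells. It reaches the other cases through the suspension and
naturality~\cite{naturality} meta-operations, and it relies on a series of lemmas
about the interaction of meta-operations with substitutions and with each other.

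In this paper we prove the same theorem by an elementary argument, which treats
all directions together and uses none of these constructions.

\subsection{Results}

\noindent
Let $x$ be a $0$-cell and let $a,b:\id^{n-1}_x\to\id^{n-1}_x$ be $n$-cells, where
$n\geq 2$. For $k\neq l$, the composites $a*_kb$ and $a*_lb$ have different
boundaries. To compare them one \emph{pads} the second, by whiskering it on both
sides with coherences, dimension after dimension, until it is parallel to the
first. Writing $\Theta^n_{k,l}$ for the unbiased padding of~\cite{beyond}, we
construct in Theorem~\ref{thm:main} an equivalence
\[
  \eh^n_{k,l} : a*_kb \;\to\; \Theta^n_{k,l}(a*_lb)
\]
for all distinct $0\leq k,l<n$. This is \cite[Theorem~4.4]{beyond}. Its two
corollaries, which give commutativity and allow padding on both sides, follow in
the same way. All three come from a single principle, Theorem~\ref{thm:rigid}:
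\emph{parallel cells which differ by padding are equivalent}.

\subsection{Type theory}

\noindent
As in~\cite{beyond}, we work in the type theory \catt{} of Finster and
Mimram~\cite{fm}, whose models are weak $\omega$-categories~\cite{bfm}. A term
constructed in the context of $x,a,b$ can thus be interpreted at any such cells of
any $\omega$-category. Our terms are constructed from the basic rules of the
theory alone. We quote one further result, due to Benjamin and
Markakis~\cite{bm}, solely in order to call these terms equivalences.

\subsection{Technical approach}

\noindent
Write $c\approx_i d$ when the $n$-cells $c$ and $d$ are related by equivalences
and by paddings in directions greater than $i$. This gives a chain of relations,
running from equivalence at $i=n-1$ to arbitrary padding at $i=-1$. The proof has
three steps.

\paragraph{Step 1. Laws up to Padding}
The associativity, unit and interchange laws hold modulo $\approx_i$ whenever
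their two sides have the same $i$-dimensional boundary. The method here is not
new: it is the padding construction of Fujii, Hoshino and Maehara~\cite{fhm}, with
a record kept of the directions used. Related constructions appear in the work of
Finster et al.~\cite{frrv} and of Chanavat and Hadzihasanovic~\cite{ch}.

\paragraph{Step 2. Removing Padding}
By Step~1, the $n$-cells modulo $\approx_i$ form a category under $*_i$. Padding in
direction $i$ amounts to multiplying on both sides by arrows built from $x$
alone, and there is at most one such arrow between two objects. A sequence of
paddings which returns to its original boundary therefore multiplies by
identities. Hence $\approx_{i-1}$ implies $\approx_i$ for parallel cells, and we
can remove all padding one dimension at a time.

This step takes the place of the repadding of~\cite{beyond}, which compares two
paddings by means of explicit comparison data. It is close in spirit to Ara's
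division lemma~\cite[Lemma~4.12]{ara} and its analogue for
$\omega$-categories~\cite[Theorem~3.2.14]{fhm}, which cancel a whiskering by an
invertible cell. We use neither result.

\paragraph{Step 3. The Classical Argument}
Step~2 shows that $\id^n_x*_lb$ is equivalent to $b*_l\id^n_x$ for $l<n-1$, since
these cells are parallel and both differ from $b$ by padding. With this in hand,
the usual Eckmann-Hilton calculation goes through.

\section{CaTT and Previous Work}

\subsection{The Type Theory \texorpdfstring{\catt}{CaTT}}

\noindent
We recall what we need from~\cite{fm,bfm}. A type is either $\star$, or
$u\to v$ for two terms $u,v$ of the same type. The terms of a context are its
\emph{cells}. Those of type $\star$ have dimension $0$, and those of type
$u\to v$ have dimension $\dim u+1$. Cells of the same type are \emph{parallel}. We
write $\partial^-_rt$ and $\partial^+_rt$ for the $r$-source and $r$-target of a
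cell $t$, both taken to be $t$ when $r\geq\dim t$, and we write $t\app\sigma$ for
the action of a substitution. The \emph{support} of a cell is the smallest
subcontext containing its variables.

Let $\D^r$ be the context of a single $r$-cell and its boundary. A \emph{pasting
context} is, up to the names and order of its variables, a gluing
\[
  \D^{r_0}\vee_{j_1}\D^{r_1}\vee_{j_2}\dots\vee_{j_s}\D^{r_s}
  \qquad (j_h<r_{h-1},r_h),
\]
where $\vee_j$ identifies the $j$-target of one disc with the $j$-source of the
next. The point $\point=(x:\star)$ is an example. A cell which is not a variable
has the form $\coh(\Delta:u\to v)[\sigma]$ for a pasting context $\Delta$. It is
either a \emph{composite}, when the supports of $u$ and $v$ are the source and
target of $\Delta$, or a \emph{coherence}, when both supports are $\Delta$. We use
the following standard facts.

\begin{itemize}
\item[(S)] The support of a cell $t$ contains the supports of its source and
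  target, and contains no variable of dimension greater than $\dim t$.
\item[(C)] If two parallel cells $u,v$ have the same support, and this support is
  a pasting context, then there is a coherence $u\to v$ with that support.
\end{itemize}

Every cell $u$ has an identity $\id_u:u\to u$, with the same support as $u$, and
iterated identities $\id^r_u$. Cells $t_0,\dots,t_s$ of dimension greater than $j$
with $\partial_j^+t_{h-1}=\partial^-_jt_h$ have a composite $t_0*_j\dots*_jt_s$.
This is a single unbracketed operation, and its arguments may have different
dimensions. Its support is the union of the supports of the $t_h$. Its $j$-source
is $\partial_j^-t_0$, its $j$-target is $\partial^+_jt_s$, and
\begin{equation}\label{eq:boundary}
  \partial^\pm_r(t_0*_j\dots*_jt_s)
  =\partial^\pm_rt_0*_j\dots*_j\partial^\pm_rt_s
  \qquad\text{for } r>j .
\end{equation}
Substitutions commute with boundaries, identities and composites.

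\subsection{Equivalences}

\noindent
An \emph{equivalence} is, coinductively, a cell $f:u\to v$ for which there is a
cell $g:v\to u$ such that the two composites of $f$ and $g$ are related to
identities by equivalences. The following is due to Benjamin and
Markakis~\cite{bm}. It is used only for the last assertion of
Theorem~\ref{thm:main} and of its corollary.

\begin{lemma}\label{lem:inv}
  A cell whose dimension exceeds that of every variable of its context is an
  equivalence.
\end{lemma}

\section{Padding and Unpadding}

\noindent
From now on we fix $n\geq2$, write $e_r:=\id^r_x$, and work in the context
\[
  \E^n:=(x:\star,\ a,b:e_{n-1}\to e_{n-1}).
\]
We call a cell of $\E^n$ \emph{constant} if it is a cell of $\point$, that is, if
it involves neither $a$ nor $b$. By~(S), every cell of dimension less than $n$ is
constant. Every constant cell has support $\point$, so by~(C) any two parallel
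constant cells are joined by a constant coherence.

\subsection{Padding}

\noindent
For $n$-cells $c,d$ of $\E^n$, write $c\sim d$ if there are cells $c\to d$ and
$d\to c$. Identities and $*_n$ show that $\sim$ is an equivalence relation. It is
respected by $*_i$ in each argument for every $i<n$: given $f:c\to c'$,
equation~\eqref{eq:boundary} gives $f*_id:c*_id\to c'*_id$, and likewise on the
other side.

\begin{definition}\label{def:padding}
  For $0\leq j<n$, a \emph{$j$-padding} of an $n$-cell $c$ is a cell
  $p*_jc*_jq$, where the \emph{pads} $p$ and $q$ are constant $(j+1)$-cells. For
  $-1\leq i<n$, let $\approx_i$ be the smallest equivalence relation on the
  $n$-cells of $\E^n$ which contains $\sim$ and relates each cell to its
  $j$-paddings for all $j>i$. We abbreviate $\approx_{-1}$ to $\approx$.
\end{definition}

Thus $\approx_{n-1}$ is $\sim$, and $\approx_j$ implies $\approx_i$ when $j\geq i$.
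By globularity, a $j$-padding does not change boundaries of dimension less than
$j$. So for $i\geq0$, cells related by $\approx_i$ have the same $i$-source and
the same $i$-target.

We next recall the padding in the statement of the theorem. Put
$e^k_r:=e_r*_ke_r$ for $r>k$, and $e^k_r:=e_r$ for $r\leq k$. Then $e^k_{r+1}$ has
type $e^k_r\to e^k_r$, and both $a*_kb$ and $b*_ka$ have type
$e^k_{n-1}\to e^k_{n-1}$.

\begin{definition}[Unbiased padding]\label{def:unbiased}
  Let $0\leq k,l<n$ be distinct and let $m:=\min\{k,l\}+1$. For $m\leq i\leq n$,
  and for a cell $c$ of dimension at least $i$ whose $(i-1)$-source and
  $(i-1)$-target are $e^l_{i-1}$, define $\Theta^i_{k,l}(c)$ by
  \[
    \Theta^m_{k,l}(c):=c,\qquad
    \Theta^{i+1}_{k,l}(c):=p^i*_i\Theta^i_{k,l}(c)*_iq^i,
  \]
  where the pads are the coherences
  \[
    p^i:=\coh(\point:e^k_i\to\Theta^i_{k,l}(e^l_i))[x],\qquad
    q^i:=\coh(\point:\Theta^i_{k,l}(e^l_i)\to e^k_i)[x].
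  \]
  We let $\Theta^n_{k,k}$ be the identity operation.
\end{definition}

These terms are well typed because, inductively, $\Theta^i_{k,l}$ commutes with
$\partial^\pm_r$ for $r\geq i$, and its values have $(i-1)$-source and
$(i-1)$-target $e^k_{i-1}$. They are the terms of \cite[Definition~3.2]{beyond}
written out. There the middle factor is described as a functorialisation, which
on an iterated whiskering just raises the dimension of the innermost argument. All
we need is that, for every $n$-cell $c:e^l_{n-1}\to e^l_{n-1}$,
\begin{equation}\label{eq:theta}
  \Theta^n_{k,l}(c):e^k_{n-1}\to e^k_{n-1}
  \qquad\text{and}\qquad
  \Theta^n_{k,l}(c)\approx c .
\end{equation}

\subsection{Laws up to Padding}

\begin{definition}\label{def:law}
  Let $0\leq i<n$. Two $n$-cells $s,t$ of a context $\Gamma$ form an
  \emph{$i$-law} if $\partial_i^\pm s=\partial_i^\pm t$ and, for every
  $i<r\leq n$ and each sign $\epsilon$, the cells $\partial^\epsilon_rs$ and
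  $\partial^\epsilon_rt$ have the same support, which is a pasting context.
\end{definition}

\begin{lemma}\label{lem:padding}
  If $s,t$ form an $i$-law in $\Gamma$, then $s\app\sigma\approx_it\app\sigma$
  for every substitution $\E^n\vdash\sigma:\Gamma$.
\end{lemma}

\begin{proof}
  We use downward induction on $i$. If $i=n-1$, then $s$ and $t$ are parallel, and
  (C) gives cells in both directions.

  Otherwise let $j:=i+1<n$. The $j$-sources and $j$-targets of $s$ and $t$ all have
  type $\partial^-_is\to\partial^+_is$, so (C) gives coherences
  \[
    p:\partial^-_jt\to\partial^-_js,\qquad q:\partial^+_js\to\partial^+_jt .
  \]
  The cell $s':=p*_js*_jq$ has the same $j$-source and $j$-target as $t$. For
  $r>j$ we have $\partial^\epsilon_rs'=p*_j\partial^\epsilon_rs*_jq$. This has the
  same support as $\partial^\epsilon_rs$ by~(S), since $p$ and $q$ have the
  supports of $\partial_j^-s$ and $\partial^+_js$. Hence $s',t$ form a $j$-law,
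  and $s'\app\sigma\approx_jt\app\sigma$ by induction.

  By~(S), the variables of $p$ and $q$ have dimension at most $j<n$, so $\sigma$
  sends them to constant cells. Therefore $s'\app\sigma$ is a $j$-padding of
  $s\app\sigma$, and $s\app\sigma\approx_is'\app\sigma\approx_it\app\sigma$.
\end{proof}

For a cell $u$ of dimension at most $n$, let $\widehat u$ denote its iterated
identity of dimension $n$.

\begin{lemma}\label{lem:laws}
  Let $c,c',d,d'$ be $n$-cells of $\E^n$, and let $0\leq i<n$. The following hold
  whenever their left-hand sides are defined. First, for $(i+1)$-cells $p,q$:
  \begin{gather}
    (c*_ic')*_id\;\approx_i\;c*_i(c'*_id), \label{eq:assoc}\\
    \widehat{\partial^-_ic}*_ic\;\approx_i\;c\;\approx_i\;
      c*_i\widehat{\partial^+_ic}, \label{eq:unit}\\
    p*_ic*_iq\;\approx_i\;(\widehat p*_ic)*_i\widehat q. \label{eq:ternary}
  \end{gather}
  Second, for $i<j<n$ and $(j+1)$-cells $p,q$:
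  \begin{align}
    (p*_jc*_jq)*_id&\;\approx_j\;
      (p*_i\partial^-_jd)*_j(c*_id)*_j(q*_i\partial^+_jd), \label{eq:right}\\
    d*_i(p*_jc*_jq)&\;\approx_j\;
      (\partial^-_jd*_ip)*_j(d*_ic)*_j(\partial^+_jd*_iq), \label{eq:left}\\
    (c*_jc')*_i(d*_jd')&\;\approx_j\;(c*_id)*_j(c'*_id'). \label{eq:inter}
  \end{align}
\end{lemma}

\begin{proof}
  Read the letters as the variables of the pasting context listed below. We check
  that the two sides then form a law, so that Lemma~\ref{lem:padding} applies. The
  first three are $i$-laws and the last three are $j$-laws. The table gives the
  source which the two sides share in that dimension, and the targets agree in the
  same way.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|l|l}
      \text{law}&\text{context}&\text{common source}\\\hline
      \eqref{eq:assoc}&\D^n\vee_i\D^n\vee_i\D^n&\partial^-_ic\\
      \eqref{eq:unit}&\D^n&\partial^-_ic\\
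      \eqref{eq:ternary}&\D^{i+1}\vee_i\D^n\vee_i\D^{i+1}&\partial^-_ip\\
      \eqref{eq:right}&\D^{j+1}\vee_j\D^n\vee_j\D^{j+1}\vee_i\D^n
        &\partial^-_jp*_i\partial^-_jd\\
      \eqref{eq:left}&\D^n\vee_i\D^{j+1}\vee_j\D^n\vee_j\D^{j+1}
        &\partial^-_jd*_i\partial^-_jp\\
      \eqref{eq:inter}&\D^n\vee_j\D^n\vee_i\D^n\vee_j\D^n
        &\partial^-_jc*_i\partial^-_jd
    \end{array}
  \]
  In each higher dimension $r\leq n$, equation~\eqref{eq:boundary} shows that
  applying $\partial_r^\epsilon$ to either side gives the same expression, with
  $c,c',d,d'$ replaced by their images under $\partial^\epsilon_r$ and with
  identities iterated only up to dimension $r$. Both sides then have the same
  support, namely the listed context with each $\D^n$ cut down to the
  corresponding face $\D^r$. This is again a pasting context.
\end{proof}

\subsection{Removing Padding}

\noindent
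We write composition in a category in diagrammatic order.

\begin{proposition}\label{prop:category}
  Let $0\leq i<n$, and write $[c]$ for the $\approx_i$-class of an $n$-cell $c$.
  \begin{enumerate}
  \item[(a)] There is a category $\C_i$ whose objects are the $i$-cells of $\E^n$
    and whose arrows are the classes $[c]:\partial^-_ic\to\partial^+_ic$, with
    $[c][d]=[c*_id]$.
  \item[(b)] Call an arrow \emph{constant} if it is the class of a constant cell.
    The constant arrows form a subgroupoid containing all identities, and there is
    exactly one from $u$ to $v$ whenever $u$ and $v$ are parallel.
  \item[(c)] We have $c\approx_{i-1}d$ if and only if $[d]=g[c]h$ for some
    constant arrows $g$ and $h$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) To see that composition is well defined, it suffices to change one argument
  of $c*_id$ by one generating step of $\approx_i$. We already know that $*_i$
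  respects $\sim$. If $c$ is replaced by a $j$-padding with $j>i$, then
  by~\eqref{eq:right} the new composite is $\approx_j$-related to a $j$-padding of
  $c*_id$. The pads in~\eqref{eq:right} are indeed constant, because
  $\partial^\pm_jd$ have dimension less than $n$. So the class $[c*_id]$ is
  unchanged. For the second argument we use~\eqref{eq:left}. Composition is
  associative by~\eqref{eq:assoc}, and $[\widehat u]$ is an identity on $u$
  by~\eqref{eq:unit}.

  (b) Parallel $i$-cells $u,v$ are constant, so there is a constant cell
  $p:u\to v$, and hence a constant arrow $[\widehat p\,]:u\to v$. It is the only
  one: two constant $n$-cells with the same $i$-source and $i$-target form an
  $i$-law in $\point$, so they have the same class by Lemma~\ref{lem:padding}.
  Identities are constant, and so are composites of constant arrows. By
  uniqueness, the constant arrows $u\to v$ and $v\to u$ are mutually inverse.

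  (c) The two ends of any arrow are parallel, so by the proof of~(b) the constant
  arrows are exactly the classes $[\widehat p\,]$ of constant $(i+1)$-cells $p$.
  By~\eqref{eq:ternary}, the arrows of the form $g[c]h$ are therefore exactly the
  classes of the $i$-paddings of $c$. This proves the ``if'' direction.
  Conversely, the condition that $[d]=g[c]h$ for some constant $g,h$ defines an
  equivalence relation, because the constant arrows form a groupoid. This relation
  contains $\approx_i$ and relates each cell to its $i$-paddings, so it contains
  $\approx_{i-1}$.
\end{proof}

\begin{theorem}\label{thm:rigid}
  If $c$ and $d$ are parallel $n$-cells of $\E^n$ with $c\approx d$, then
  $c\sim d$.
\end{theorem}

\begin{proof}
  Suppose that $c\approx_{i-1}d$ for some $0\leq i<n$. By
  Proposition~\ref{prop:category}(c), we have $[d]=g[c]h$ in $\C_i$ with $g,h$
  constant. Since $c$ and $d$ are parallel, $g$ and $h$ are endomorphisms, so they
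  are identities by Proposition~\ref{prop:category}(b). Hence $c\approx_id$.
  Starting from $c\approx_{-1}d$, we reach $c\approx_{n-1}d$ after $n$ steps.
\end{proof}

\section{Construction of Eckmann-Hilton Cells}

\begin{lemma}\label{lem:eh}
  The $2n$ cells $a*_lb$ and $b*_la$, for $0\leq l<n$, are all related by
  $\approx$.
\end{lemma}

\begin{proof}
  Fix $l<n-1$. Write $\otimes$ for $*_l$, a dot for $*_{n-1}$, and $e$ for $e_n$.
  By Proposition~\ref{prop:category}(c), composing with a constant $n$-cell does
  not change the $\approx$-class of a cell. In particular
  $e\otimes b\approx b\approx b\otimes e$. The two outer cells both have type
  $e^l_{n-1}\to e^l_{n-1}$, so Theorem~\ref{thm:rigid} gives
  \[
    e\otimes b\;\sim\;b\otimes e .
  \]
  Since $\approx_{n-1}$ is $\sim$, the unit laws~\eqref{eq:unit} for the dot, and
  the interchange law~\eqref{eq:inter} between the dot and $\otimes$, hold up to
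  $\sim$. Both operations respect $\sim$, so we may calculate:
  \begin{align*}
    a\otimes b
    &\sim(a\cdot e)\otimes(e\cdot b)
     \sim(a\otimes e)\cdot(e\otimes b)\\
    &\sim(a\otimes e)\cdot(b\otimes e)
     \sim(a\cdot b)\otimes(e\cdot e)
     \approx a\cdot b,\\[4pt]
    a\otimes b
    &\sim(e\cdot a)\otimes(b\cdot e)
     \sim(e\otimes b)\cdot(a\otimes e)\\
    &\sim(b\otimes e)\cdot(a\otimes e)
     \sim(b\cdot a)\otimes(e\cdot e)
     \approx b\cdot a.
  \end{align*}
  The same holds with $a$ and $b$ exchanged. Thus for every $l<n-1$, both $a*_lb$
  and $b*_la$ are related to both $a*_{n-1}b$ and $b*_{n-1}a$. As $n\geq2$, there
  is at least one such $l$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $0\leq k,l<n$ be distinct. We can construct a term
  \[
    \E^n\vdash\eh^n_{k,l}:a*_kb\to\Theta^n_{k,l}(a*_lb),
  \]
  and this term is an equivalence.
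\end{theorem}

\begin{proof}
  By~\eqref{eq:theta} and Lemma~\ref{lem:eh}, we have
  $a*_kb\approx a*_lb\approx\Theta^n_{k,l}(a*_lb)$, and the two outer cells are
  parallel. Theorem~\ref{thm:rigid} supplies the term. It has dimension $n+1$, so
  it is an equivalence by Lemma~\ref{lem:inv}.
\end{proof}

The pads of $\Theta^n_{k,l}$ are coherences, so $\eh^n_{k,l}$ exhibits $a*_kb$ and
$a*_lb$ as congruent in the sense of~\cite{beyond}. The proof used only the two
properties~\eqref{eq:theta}, and so it applies equally to any other iterated
padding of $a*_lb$ which is parallel to $a*_kb$. We also recover
\cite[Corollaries~4.5 and~4.6]{beyond}.

\begin{corollary}\label{cor:comm}
  For all $0\leq p,k,l<n$, we can construct equivalences in $\E^n$ of the
  following types:
  \[
    \EH^n_k:a*_kb\to b*_ka,\qquad
    \eh^n_{p,k,l}:\Theta^n_{p,k}(a*_kb)\to\Theta^n_{p,l}(a*_lb).
  \]
\end{corollary}

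\begin{proof}
  In each case the source and target are parallel and related by $\approx$, by
  Lemma~\ref{lem:eh} and~\eqref{eq:theta}. Apply Theorem~\ref{thm:rigid} and
  Lemma~\ref{lem:inv}.
\end{proof}

All of these proofs are constructive. A witness of $c\sim d$ is a pair of terms,
and a witness of $c\approx_id$, or of an equation in $\C_i$, is a finite chain of
such pairs and of paddings. Each argument above produces its witnesses by
recursion from those it is given, so the proof of Theorem~\ref{thm:main} is an
algorithm computing $\eh^n_{k,l}$ from $n$, $k$ and $l$. We have not implemented
it, and we make no comparison between its output and the terms of~\cite{beyond},
either in size or up to higher cells.

\end{document}
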